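\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cL}{\mathcal L}
\newcommand{\sN}{\mathsf N}\newcommand{\sZ}{\mathsf Z}
\newcommand{\rd}{\,\mathrm d}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Integral points in skewed regions on symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count integral points on symmetric varieties of split groups in regions skewed by an
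element lying arbitrarily deep in the cusp. For integer matrices of fixed determinant,
symmetric or not, we determine how far a box can be skewed before the asymptotic formula
of Duke, Rudnick and Sarnak fails.
\end{abstract}
\maketitle

\section{Introduction}

One of the first questions about an affine variety over $\bZ$ is how many integral points
it has in a large region. For balls in a symmetric variety $H\backslash G$, Duke, Rudnick
and Sarnak \cite{DRS} and Eskin and McMullen \cite{EM} showed that this number is
asymptotic to a suitably normalized volume, and Benoist and Oh \cite{BO} obtained a power
saving in general. Arithmetic statistics asks for more. Bhargava's averaging method
produces balls that have been skewed by an element $y$ of a Siegel set, and it needs the
count uniformly in $y$. In a vector space the answer is simple: the number of lattice
points in a box is asymptotic to its volume once the shortest side tends to infinity.

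On a symmetric variety much less is known. The case that has been studied is that of
symmetric matrices of fixed determinant. Shankar, Siad and Swaminathan \cite{SSS} extended
the mixing method of \cite{EM,BO} to skewed balls, and applied it to class groups and
Selmer groups in thin families. Tang \cite{Tang} gave estimates with logarithmic losses
for certain families of skewed boxes and certain patterns of vanishing of the leading
minors. Mixing loses a power of the injectivity radius at $y$, so by itself it gives an
asymptotic formula only while the skewness is a small power of the radius.

In this paper we find the true range. Fix $n\geq3$ and an integer $d\neq0$. For
$1\le S_1\le\dots\le S_n$, let $\sN(S)$ be the number of symmetric integer matrices with
\[
\det x=d,\qquad |x_{ij}|\le S_iS_j ,
\]
and let $\sN^\circ(S)$ count those whose leading principal minors are all nonzero. Put
\[
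V=(S_1\cdots S_n)^{n-1},\qquad
E_m=\frac{S_{n-m+1}\cdots S_n}{(S_1\cdots S_{n-m})^m}\quad(1\le m\le n/2).
\]

\begin{theo}\label{thm:sym}
There are $C,\delta>0$, depending only on $n$ and $d$, such that for every $\epsilon>0$
\begin{align}
\sN^\circ(S)&=CV\bigl(1+O(S_n^\epsilon S_1^{-\delta})\bigr),\label{eq:gen}\\
\sN(S)&=CV\bigl(1+O(S_n^\epsilon(S_1^{-\delta}+\max\nolimits_m E_m))\bigr).\label{eq:all}
\end{align}
Conversely, suppose that $m<n/2$, or that $m=n/2$ and $(-1)^md$ is a square. If
$S_1\geq S_n^\epsilon$ and $S_1$ is large, then
$\sN(S)-\sN^\circ(S)\gg VE_m(\log S_n)^{-O(1)}$.
\end{theo}

If $S_1<1$ then $x_{11}=0$ and $\sN^\circ(S)=0$. Thus both formulae hold in their optimal
ranges, up to the factor $S_n^\epsilon$. (If $(-1)^{n/2}d$ is not a square, the proof shows
that $E_{n/2}$ can be omitted.) Without the symmetry condition, the answer is the same as
in a vector space.

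\begin{theo}\label{thm:mat}
Fix $n\geq2$ and $d\neq0$. There are $C,\delta>0$ with the following property. If
$0<R_1\le\dots\le R_n$, $0<S_1\le\dots\le S_n$ and $R_1S_1\geq1$, then the number of integer
matrices with $\det x=d$ and $|x_{ij}|\le R_iS_j$ is
\[
C\prod_{i=1}^n(R_iS_i)^{n-1}\,\bigl(1+O((R_nS_n)^\epsilon(R_1S_1)^{-\delta})\bigr).
\]
\end{theo}

For $n=2$ this is a classical consequence of bounds for Kloosterman sums.

Both theorems rest on a general result. Let $G$ be a split simply connected semisimple
group with its Chevalley $\bZ$-structure, acting on the right on a free $\bZ$-module $W$.
Let $X\subset W_\bQ$ be a closed orbit whose stabilizer $H$ is semisimple and is the group
of fixed points of an involution. We assume that $G$ is almost simple, or that it has two
almost simple factors which the involution exchanges. Let $B$ be the standard Borel
subgroup, $A$ its maximal torus, $A^+\subset A(\bR)^\circ$ the closed positive chamber, and
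$\varpi_j$ the fundamental weights. Let $X^\circ$ be the open $B$-orbit, and write
$X^\circ(\bZ)$ for $X(\bZ)\cap X^\circ$. The expected density of integral points is a locally
constant function $\kappa$ on $X(\bR)$, recalled in \S\ref{sub:mix}.

Every element of $G(\bR)$ lies in $G(\bZ)A^+$ times a fixed compact set, so it is enough to
skew by $y\in A^+$. Fix compact sets $\cC\subset X^\circ(\bR)$ and $\Omega\subset G(\bR)$, and put
\[
X(y,\Delta)=\{x_0ak:\ x_0\in\cC,\ a\in A^+,\ k\in\Omega,\
\varpi_j(a)\geq\Delta\,\varpi_j(y)\text{ for all }j\}.
\]
Let $\cO_\theta$ be the open ball of radius $\theta$ about the identity for a left invariant
Riemannian metric on $G(\bR)$. For $\cB\subset X(\bR)$ put $\cB^+=\cB\cO_\theta$ and
$\cB^-=\{z:z\cO_\theta\subset\cB\}$.

\begin{theo}\label{thm:main}
There are $\delta,K>0$ with the following property. Let $y\in A^+$, $\Delta,T\geq1$ and
$0<\theta\le1$, and let $\cB\subset X(\bR)$ be a Borel set of points of norm at most $T$. Then
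\[
\#\{x\in X^\circ(\bZ):xy\in\cB\}-\int_{\cB}\kappa\ \ll\ \vol(\cB^+\setminus\cB^-)
+T^\epsilon\theta^{-K}\bigl(\Delta^{-\delta}\vol(\cB^+)+\vol(\cB^+\setminus X(y,\Delta))\bigr).
\]
\end{theo}

No power of $\|y\|$ appears in the error term. Suppose that the involution inverts a maximal
torus. Then the conditions on the $\varpi_j(a/y)$ are also necessary: if one of these numbers
is smaller than a certain constant, then $\cC a\Omega y^{-1}$ contains no point of
$X^\circ(\bZ)$ (see \S\ref{sub:contr}). We do not claim optimality for all other involutions,
and we make no attempt to compute $\delta$.

Our method is to prove two partial statements and play them against each other. Let $U$ be
the unipotent radical of the stabilizer of $X^\circ$, and consider the count with $uy$ in
place of $y$, for $u\in U(\bZ)\backslash U(\bR)$. Its mean over $u$, the constant term, is a
sum of products of local densities. We evaluate it with a multiple Dirichlet series. On the
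other hand, the count for each $u$ has a sharp \emph{lower} bound. To see this we cut the
region into small caps, most of which become nearly round after a change of lattice basis,
and we discard the others. A slowly varying function whose minimum is close to its mean is
close to its mean everywhere. In this way we never have to count points in the bad caps.

For symmetric matrices, Dirichlet series of this kind go back to F.~Sato \cite{Sato}. We
continue them with Bochner's tube theorem, as in \cite{DGH}. The lower bound uses the
wavefront lemma of \cite{EM}, and the idea of Kleinbock and Margulis \cite{KM12} of splitting
a translation in two, with one part for non-divergence and one for mixing. The cone cut out
by the fundamental weights also governs translates of horospheres \cite{MS}.

After the preliminaries of \S\ref{sec:prelim}, the proof of Theorem \ref{thm:main} takes four
steps: the Dirichlet series (\S\ref{sec:one}), the constant term (\S\ref{sec:two}), the lower
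bound (\S\ref{sec:three}), and the upper bound (\S\ref{sec:four}). Theorems \ref{thm:sym} and
\ref{thm:mat} are deduced in \S\ref{sec:mat}. An appendix contains a moment estimate.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\delta$ is a small positive constant and $K,\ell$ are large ones. They may change
from line to line and may depend on $X,\cC,\Omega$, but not on $\epsilon$. Implied constants
may also depend on $\epsilon$. Everything below holds for any compact $\Omega$, which we
enlarge when convenient. We put $\Gamma=G(\bZ)$, write $\|g\|$ for the operator norm on
$W_\bR$, and write $\|\beta\|_\ell$ for the $C^\ell$-norm of a function supported in $\Omega$.
Since $X$ is closed and does not contain $0$, we have $\|z\|\gg1$ on $X(\bR)$.

\subsection{The open orbit}
We recall some standard facts \cite{Vust,BLV}. Over $\bar\bQ$ there is a point $x\in X^\circ$
whose involution $\sigma$ preserves $A$, and $(t,u)\mapsto xtu$ is an isomorphism
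$A/A^\sigma\times U\to X^\circ$. As $G$ is simply connected and $H$ is connected and
semisimple, $\bar\bQ[X]$ is factorial and its units are constant. So the components
$D_1,\dots,D_r$ of $X\setminus X^\circ$ have reduced equations $c_1,\dots,c_r$. These are
$B$-eigenfunctions, and their weights $\chi_1,\dots,\chi_r$ are dominant and form a basis of
the character group of $A/A^\sigma$. An eigenfunction is determined up to a scalar by its
weight, so we may represent the $c_i$ by polynomials over $\bZ$. The map
\[
c=(c_1,\dots,c_r):X^\circ\longrightarrow\mathbb G_m^r
\]
is then a trivial $U$-torsor over $\bQ$.

For $t\in A^\sigma$, the element $t^2=t\sigma(t)$ lies in the identity component of
$A^\sigma$. Hence the image of the cocharacter lattice of $A$ under $\chi=(\chi_i)$ contains
$2\bZ^r$, and
\begin{equation}\label{eq:squares}
\chi(A(\bZ_p))\supset(\bZ_p^{\times2})^r\quad\text{for every prime }p.
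\end{equation}

\subsection{Contraction}\label{sub:contr}
For $a\in A^+$, the maps $p\mapsto a^{-1}pa$ are uniformly Lipschitz on bounded subsets of
$B(\bR)$. The same holds for $v\mapsto ava^{-1}$ on the opposite unipotent subgroup. We use
this without further mention.

We also use \cite[Proposition 3.4]{KM98}. Given a finite dimensional space of real analytic
functions on $G(\bR)$, every point has a coordinate neighbourhood on which these functions are
uniformly \emph{good}. This means that $\vol\{k\in\mathsf B:|\varphi(k)|<\theta\sup_{\mathsf B}
|\varphi|\}\ll\theta^\delta\vol(\mathsf B)$ for all balls $\mathsf B$ in the neighbourhood.

\begin{lemm}\label{lem:wave}
The following hold uniformly for $x_0\in\cC$ and $a\in A^+$.
\begin{enumerate}
\item For small $\theta$ we have $x_0a\,\cO_\theta\subset x_0a\,(B(\bR)\cap\cO_{K\theta})$.
\item The function $\varphi_i(k)=c_i(x_0ak)/\chi_i(a)$ is bounded and Lipschitz on $\Omega$, and
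$\vol\{k\in\Omega:|\varphi_i(k)|<\theta\}\ll\theta^\delta$.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $h\in\cO_\theta$ as $vp_1$, with $v$ in the opposite unipotent subgroup and
$p_1\in B(\bR)$. The orbit map $B\to X$ at $x_0$ is a submersion, so
$x_0(ava^{-1})=x_0p_2$ with $p_2\in B(\bR)\cap\cO_{K\theta}$. Then
$x_0ah=x_0a(a^{-1}p_2a)p_1$, which gives (1).

The translates of $c_i$ span an irreducible module of highest weight $\chi_i$, and each of its
weights satisfies $\lambda(a)\le\chi_i(a)$. Expanding $c_i(\,\cdot\,k)$ in weight vectors, we
see that $\varphi_i$ lies in a bounded subset of a fixed finite dimensional space of regular
functions on $G$. Since $|\varphi_i(1)|=|c_i(x_0)|\gg1$, goodness and compactness give (2).
\end{proof}

In particular $c_i\ll\chi_i(a/y)$ on $\cC a\Omega y^{-1}$, whereas $|c_i|\geq1$ on
$X^\circ(\bZ)$. If $\sigma$ inverts $A$, then $\chi_i=2\varpi_i$. This proves the necessity
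statement made after Theorem \ref{thm:main}.

\subsection{Non-divergence}
We use \cite[Theorem 5.2]{KM98} in the following form. Let $k\mapsto g_k$ be a continuous map
from a suitable dilate of a ball $\mathsf B$ to $\SL(W_\bR)$. Suppose that the functions
$k\mapsto\|vg_k\|$, for nonzero $v\in\bigwedge^lW$, are uniformly good and have supremum $\gg1$
on $\mathsf B$. Then the set of $k\in\mathsf B$ for which $Wg_k$ has a nonzero vector shorter
than $\theta$ has measure $O(\theta^\delta)$.

\begin{lemm}\label{lem:nondiv}
Let $a,y\in A^+$ satisfy $\varpi_j(a)\geq\varpi_j(y)$ for all $j$. For all $k\in\Omega$ outside
a set of measure $O(\theta^\delta)$, the coset $\Gamma yk^{-1}a^{-1}$ contains an element of
norm at most $\theta^{-1}$.
\end{lemm}

\begin{proof}
Decompose $\bigwedge^lW_\bQ$ into absolutely irreducible modules. A nonzero integral vector has
a component $v$ with $\|v\|\gg1$, in a module of lowest weight $\lambda^{-1}$ say, where
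$\lambda$ is dominant. Then $\|vy\|\gg\lambda(y)^{-1}$. Fix a ball $\mathsf B$. By
irreducibility and compactness, for every vector $v'$ in this module there is $k\in\mathsf B$
such that the lowest weight component of $v'k^{-1}$ has norm $\gg\|v'\|$. Hence
\[
\sup_{k\in\mathsf B}\|vyk^{-1}a^{-1}\|\gg\lambda(a)/\lambda(y)\geq1,
\]
and the quoted theorem applies. By reduction theory \cite{Bor}, if $Wg$ has no nonzero vector
shorter than $\theta$, then $\Gamma g$ contains an element of norm $O(\theta^{-K})$.
\end{proof}

\subsection{Mixing}\label{sub:mix}
Fix an invariant volume form $\omega$ on $X$ over $\bQ$ and a Haar measure on $G(\bR)$. They
determine Haar measures on the stabilizers $H_x(\bR)$. Put
\[
\kappa(z)=\sum_x\frac{\vol((\Gamma\cap H_x)\backslash H_x(\bR))}{\vol(\Gamma\backslash G(\bR))},
\]
where $x$ runs over the finitely many $\Gamma$-orbits in $X(\bZ)\cap zG(\bR)$. For
$\beta\in C_c(G(\bR))$ and $z\in X(\bR)$, let $\beta_z\in C_c(X(\bR))$ be the density of the
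image of $\beta(k)\rd k$ under $k\mapsto zk$. Thus $\beta_z(zk)=\int_{H_z(\bR)}\beta(hk)\rd h$.

The next result is essentially contained in \cite{BO}. We recall the argument in order to
record the dependence on $g$.

\begin{prop}\label{prop:mix}
Let $x_0\in\cC$ and $b\in A^+$. Suppose that each simple factor of $G$ has a fundamental weight
with $\varpi_j(b)\geq\Delta\geq1$. Then, for smooth $\beta$ supported in $\Omega$ and
$g\in G(\bR)$,
\[
\sum_{x\in X(\bZ)}\beta_{x_0b}(xg)=\kappa(x_0)\int\beta
+O\bigl(\|g\|^K\|\beta\|_\ell\,\Delta^{-\delta}\bigr).
\]
\end{prop}

\begin{proof}
Consider an orbit $x\Gamma\subset x_0G(\bR)$, and write $x_0=xg_0$ with $g_0$ bounded. Its
contribution is $\int_Y\Psi(hg_0b)\rd h$, where $Y=(\Gamma\cap H_x)\backslash H_x(\bR)$ and
$\Psi(g')=\sum_{\gamma\in\Gamma}\beta(g'^{-1}\gamma g)$. The derivatives of $\Psi$ of order at
most $\ell$ are $O(\|g\|^K\|\beta\|_\ell)$.

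By reduction theory, a fundamental domain for $Y$ has measure $O(\theta)$ outside
$\{\|h\|\le\theta^{-K}\}$. Truncate it there and convolve its characteristic function with a
fixed bump function. Then translate by $g_0$, and thicken smoothly along a disc of radius
$\theta$ in $B(\bR)$ transversal to $H_{x_0}$. This gives a function $\Xi$ on
$\Gamma\backslash G(\bR)$ with integral $\vol(Y)+O(\theta)$ and Sobolev norm $O(\theta^{-K})$.
Conjugation by $b$ does not expand the disc, so the contribution of the orbit equals
\[
\int_{\Gamma\backslash G(\bR)}\Xi(g')\Psi(g'b)\rd g'+O(\theta\|g\|^K\|\beta\|_\ell).
\]
By exponential mixing \cite{KM96}, this integral differs from
$\int\Xi\int\Psi/\vol(\Gamma\backslash G(\bR))$ by $O(\Delta^{-\delta})$ times the product of
the Sobolev norms. Take $\theta$ to be a small negative power of $\Delta$.
\end{proof}

\section{Step one: a multiple Dirichlet series}\label{sec:one}

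\subsection{Local densities}
For $c\in(\bZ_p\setminus0)^r$, let $X_c$ be the fibre over $c$, with the $U$-invariant volume
form $\omega_c=\omega/(\mathrm dc_1\wedge\dots\wedge\mathrm dc_r)$. For $\nu\in\bZ_{\geq0}^r$
write $|\nu|=\sum\nu_i$, and let $e_i$ be the $i$-th basis vector. Put
\[
w_p(c)=\int_{X_c(\bZ_p)}|\omega_c|_p,\qquad
\pi_p(\nu)=\vol\{x\in X(\bZ_p):\ord_pc(x)=\nu\}.
\]

\begin{lemm}\label{lem:local}
There are an even integer $M$ and $\alpha>0$ such that the following hold, with $\nu=\ord_pc$
and with implied constants independent of $p$ and $c$.
\begin{enumerate}
\item The function $w_p$ is invariant under $(\bZ_p^{\times2})^r$, and
$w_p(c)\le8^rp^{|\nu|}\pi_p(\nu)$.
\item The sum $\sum_{|\nu|=l}\pi_p(\nu)$ is $O(p^{-1})$ for $l=1$, and $O(p^{-3/2-\alpha l})$
for $l\geq2$.
\item If $p\nmid M$ and $\nu=0$, then $w_p(c)=1$.
\item For each $i$ there is a set $\mathcal M_i$ of at most $2^r$ monomials in the $c_j$,
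$j\neq i$, with coefficients dividing $M$, with the following property. If $p\nmid M$ and
$\nu=e_i$, then $w_p(c)$ does not depend on $c_i$, and
\[
w_p(c)=\sum_{m\in\mathcal M_i}\Bigl(\frac{m(c)}p\Bigr)+O(p^{-1/2}).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
The invariance in (1) follows from \eqref{eq:squares}. The function $w_p$ is the density of the
image of $|\omega|_p$ under $c$, and the coset $c(\bZ_p^{\times2})^r$ has measure at least
$8^{-r}p^{-|\nu|}$. This gives the bound in (1).

Choose $M$ so that, over $\bZ[1/M]$, the scheme $X$ is smooth, $\omega$ vanishes nowhere, and
$X^\circ\cong\mathbb G_m^r\times U$. Then (3) holds.

Let $f=\prod c_i$. Since $f$ is reduced, it has $O(p^{\dim X-1})$ zeros modulo $p$, of which
$O(p^{\dim X-2})$ are singular. So the conditions $p\mid f$ and $p^2\mid f$ define sets of measure
$O(p^{-1})$ and $O(p^{-2})$. An embedded resolution shows that
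$\int_{X(\bZ_p)}|f|_p^{-4\alpha}|\omega|_p\ll1$ uniformly in $p$, for small $\alpha$; see
\cite{Den}. As $\min(p^{-2},p^{-4\alpha l})\le p^{-3/2-\alpha l}$, we get (2).

For (4), stratify $D_i$ by smooth subvarieties and enlarge $M$, so that every point of
$D_i(\bF_p)$ lifts to $D_i(\bZ_p)$. On the residue disc of a singular point of $D_i(\bF_p)$ we
then have $p^2\mid c_i$. On the disc of a smooth point, $c_i/p$ is uniformly distributed in
$\bZ_p$. Write $c_J=\prod_{j\in J}c_j$. Averaging over the coset in (1) and detecting square
classes by characters, we find
\[
w_p(c)=(1-p^{-1})^{1-r}\sum_{J\not\ni i}\Bigl(\frac{c_J}p\Bigr)\,
p^{-\dim D_i}\!\!\sum_{x\in D_i^{\rm sm}(\bF_p)}\Bigl(\frac{c_J(x)}p\Bigr),
\]
where $x$ is subject to $c_j(x)\neq0$ for $j\neq i$. We apply the Lang--Weil estimate to $D_i$ and
to the double cover defined by $c_J$. If $c_J$ is not a square in $\bar\bQ(D_i)$, the normalized
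inner sum is $O(p^{-1/2})$. Otherwise $c_J\in d_J\bQ(D_i)^{\times2}$ for an integer $d_J$, and the
normalized sum is $(\frac{d_J}p)+O(p^{-1/2})$. Take for $\mathcal M_i$ the monomials $d_Jc_J$, and
enlarge $M$ once more.
\end{proof}

\subsection{Continuation}
For $c\in(\bZ\setminus0)^r$ put $w(c)=\prod_pw_p(c)$. For $\iota\in\{\pm1\}^r$ put
\[
\sZ_\iota(s)=\sum_{\operatorname{sgn}c=\iota}w(c)\,|c_1|^{-s_1}\cdots|c_r|^{-s_r}.
\]
By parts (1)--(3) of Lemma \ref{lem:local}, this converges absolutely when all $\Re s_i>1$.

\begin{prop}\label{prop:Z}
Let $h=2^{r+1}$. The function $\sZ_\iota(s)\prod_i(s_i-1)^h$ extends holomorphically, with
polynomial growth, to a tube $1-\delta<\Re s_1,\dots,\Re s_r<2$.
\end{prop}

\begin{proof}
Put $\eta=\min(\alpha/2,1/h)$ and $\eta'=\eta/(2r)$. Fix $i$. We first continue the function to the
tube
\[
\mathsf T_i:\qquad 1-\eta<\Re s_i<2,\qquad 1+\eta'<\Re s_j<2\quad(j\neq i).
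\]
Let $u$ be the product of the primes $p\nmid M$ with $\ord_pc=e_i$. Let $c^*$ be obtained from $c$
by dividing $c_i$ by $u$, and let $q$ be the product of the primes $p\nmid M$ with $\ord_pc^*\neq0$.
For fixed $c^*$, the number $u$ runs over all positive squarefree integers prime to $Mq$.

By Lemma \ref{lem:local}(1), the product $\prod_{p\mid Mq}w_p(c)$, as a function of $u$, is a linear
combination of the real characters $\psi$ modulo $8Mq$. The coefficients are bounded by
\[
w^*(c^*)=\prod_{p\mid Mq}8^rp^{|\ord_pc^*|}\pi_p(\ord_pc^*).
\]
By Lemma \ref{lem:local}(4), the remaining factor $\prod_{p\mid u}w_p(c)$ is a multiplicative
function $\lambda(u)$, and
\[
\sum_u\psi(u)\lambda(u)u^{-s_i}=F(s_i)\prod_{m\in\mathcal M_i}L(s_i,\psi_m).
\]
Here $\psi_m$ is the primitive character inducing $\psi\cdot(\frac{m(c)}{\cdot})$, and its conductor
divides $8Mq$. For $\Re s_i\geq3/4$ the Euler factors of $F$ are bounded, and they are
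$1+O(p^{-5/4})$ when $p\nmid Mq$. So $F$ is holomorphic there and $F\ll\tau(q)^K$, where $\tau$ is
the divisor function.

Now sum over all $c^*$ with a given $q$. At a prime $p\mid q$, the valuation $\ord_pc^*$ is neither
$0$ nor $e_i$. Hence on $\mathsf T_i$, by Lemma \ref{lem:local}(2),
\[
\sum_{c^*}w^*(c^*)\prod_j|c_j^*|^{-\Re s_j}
\ll\prod_{p\mid q}K\Bigl(p^{-1-\eta'}+\sum_{l\geq2}p^{-3/2-\alpha l+\eta l}\Bigr)
\ll\tau(q)^Kq^{-1-\eta'}.
\]
Next we sum over $q$. It follows that $(s_i-1)^h\sZ_\iota(s)$ is a series of holomorphic functions
on $\mathsf T_i$, dominated by a constant times
\[
|s_i|^h\sum_\psi\operatorname{cond}(\psi)^{-1-\eta'/2}\bigl(1+|(s_i-1)L(s_i,\psi)|\bigr)^h,
\]
where $\psi$ now runs over all primitive real characters. By Lemma \ref{lem:moment} this converges
locally uniformly and is $O(|s_i|^K)$.

Thus $\sZ_\iota(s)\prod_i(s_i-1)^hs_i^{-K}$ is holomorphic and bounded on the connected tube
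$\bigcup_i\mathsf T_i$. By Bochner's theorem it extends to the convex hull. The extension has the
same bound, as one sees by applying the theorem to the reciprocal of its difference with an omitted
value. The convex hull contains $\frac1r(\mathsf T_1+\dots+\mathsf T_r)$, and so it contains the tube
$1-\eta'<\Re s_1,\dots,\Re s_r<2$.
\end{proof}

\section{Step two: the constant term}\label{sec:two}

Fix $z\in X(\bR)$ and $y\in A^+$. For smooth $\beta$ supported in $\Omega$ put
\[
\Sigma_z(\beta)=\sum_{x\in X^\circ(\bZ)}\beta_z(xy).
\]
For $u\in U(\bR)$ let $\beta^u(k)=\beta(ky^{-1}uy)$, so that $(\beta^u)_z(xy)=\beta_z(xuy)$. Let
$\mathcal F$ be a bounded fundamental domain for $U(\bZ)\backslash U(\bR)$ that contains a
neighbourhood of the identity, and give it measure one. The elements $y^{-1}uy$ with
$u\in\mathcal F$ stay in a compact set independent of $y$. The constant term is
\[
\bar\Sigma_z(\beta)=\int_{\mathcal F}\Sigma_z(\beta^u)\rd u .
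\]

\begin{prop}\label{prop:const}
We always have $\bar\Sigma_z(\beta)\ll\|\beta\|_\ell\|z\|^\epsilon$. If
\begin{equation}\label{eq:hyp}
z=x_0a,\quad x_0\in\cC,\quad a\in A^+,\quad
\varpi_j(a)\geq\Delta\,\varpi_j(y)\ \text{ for all }j,\quad\Delta\geq1,
\end{equation}
then $\bar\Sigma_z(\beta)=\kappa(z)\int\beta+O(\|\beta\|_\ell\|z\|^\epsilon\Delta^{-\delta})$.
\end{prop}

\begin{proof}
Each fibre $X_c$ is isomorphic to $U$, which has strong approximation and Tamagawa number one.
Unfolding therefore gives
\[
\bar\Sigma_z(\beta)=\sum_{c\in(\bZ\setminus0)^r}w(c)\Phi(c),\qquad
\Phi(c)=\int_{X_c(\bR)}\beta_z(xy)\,|\omega_c|.
\]
The function $\Phi$ is smooth on $(\bR^\times)^r$. It is the density of the image of $\beta(k)\rd k$
under $k\mapsto c(zky^{-1})$, so its Mellin transform on the orthant $\iota$ is
\[
\widetilde\Phi_\iota(s)=\int_{\operatorname{sgn}c(zk)=\iota}\beta(k)
\prod_i|c_i(zky^{-1})|^{s_i-1}\rd k .
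\]
Choose $Y_i$ in the Lie algebra of $A(\bR)$ with $\mathrm d\chi_j(Y_i)$ equal to $1$ for $j=i$ and to
$0$ otherwise. Replacing $\beta$ by its right derivative along $Y_i$ multiplies
$\widetilde\Phi_\iota$ by $1-s_i$. Hence $\widetilde\Phi_\iota$ decays like any given power of $|s|$ on
vertical lines, at the cost of derivatives of $\beta$. By Mellin inversion,
\begin{equation}\label{eq:mellin}
\bar\Sigma_z(\beta)=\sum_\iota\frac1{(2\pi i)^r}\int_{\Re s_j=1+\epsilon}
\sZ_\iota(s)\widetilde\Phi_\iota(s)\rd s .
\end{equation}
Since $|c_i(zky^{-1})|\le|c_i(zk)|\ll\|z\|^K$, the first assertion follows.

Now assume \eqref{eq:hyp}, so that $\Delta\le\chi_i(a/y)\ll\|z\|^K$. By Lemma \ref{lem:wave}(2) and
H\"older's inequality, $\widetilde\Phi_\iota$ is holomorphic for $1-\delta<\Re s_j<2$, and there
\[
\widetilde\Phi_\iota(s)\ll\|\beta\|_\ell\,|s|^{-\ell}\prod_j\chi_j(a/y)^{\Re s_j-1}.
\]
By Proposition \ref{prop:Z}, we may replace each line in \eqref{eq:mellin} by the line
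$\Re s_j=1-\delta/2$ together with a circle of radius $\epsilon$ about $1$. Every term containing a
line is within the stated error. The product of the circles gives
\begin{equation}\label{eq:poly}
\bar\Sigma_z(\beta)=\sum_\iota\int_{\operatorname{sgn}c(zk)=\iota}\beta(k)\,
Q_\iota\bigl(\log|c(zky^{-1})|\bigr)\rd k+O(\|\beta\|_\ell\|z\|^\epsilon\Delta^{-\delta}).
\end{equation}
Here $Q_\iota(\xi)$ is the residue of $\sZ_\iota(s)\exp\sum_j(s_j-1)\xi_j$ at $(1,\dots,1)$. It is a
polynomial in $\xi$ that does not depend on $z$, $y$ or $\beta$.

It remains to identify $Q_\iota$. The set $\{x\in X^\circ(\bR):\operatorname{sgn}c(x)=\iota\}$ is
nonempty and connected, so $\kappa$ has a constant value $\kappa_\iota$ on it. Take $x_0$ in this set,
$y=1$, and $z=x_0a_0^t$ with $a_0$ in the interior of $A^+$. By Lemma \ref{lem:wave}(2), there is a
fixed $\beta\geq0$ of integral one such that $\operatorname{sgn}c(zk)=\iota$ and
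\[
\log|c_i(zk)|=t\log\chi_i(a_0)+O(1)
\]
on its support, for all $t\geq0$. The restriction to $X^\circ$ in $\Sigma_z(\beta^u)$ is then
automatic. Proposition \ref{prop:mix} with $g=u$ shows that $\bar\Sigma_z(\beta)\to\kappa_\iota$ as
$t\to\infty$, and the error in \eqref{eq:poly} tends to zero if $\epsilon$ is small.

If $Q_\iota$ had positive degree, its top homogeneous part would therefore vanish at
$(\log\chi_i(a_0))_i$. These points fill an open set, which is impossible. So $Q_\iota$ is the constant
$\kappa_\iota$. Since $\kappa(zk)=\kappa(z)$, the proposition follows from \eqref{eq:poly}.
\end{proof}

\section{Step three: the lower bound}\label{sec:three}

\begin{prop}\label{prop:lower}
Assume \eqref{eq:hyp}, and let $\beta\geq0$ be smooth and supported in $\Omega$. Then
\[
\Sigma_z(\beta)\geq\kappa(z)\int\beta-O(\|\beta\|_1\Delta^{-\delta}).
\]
\end{prop}

\begin{proof}
We may assume that $\|\beta\|_1=1$ and that $\Delta$ is large. On each simple factor of $G$, put
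$b=a^t$, where $t\in[0,1]$ is chosen so that the largest value at $b$ of a fundamental weight of that
factor is $\Delta$. Then $a=ba'$ with $b,a'\in A^+$, and $\varpi_j(a')\geq\varpi_j(y)$ for all $j$.

Let $\theta=\Delta^{-\delta_0}$, with $\delta_0>0$ to be chosen. Let $\phi$ be a smooth probability
density supported in $\cO_\theta$ with $\|\phi\|_\ell\ll\theta^{-K}$. For $k\in\Omega$ define the cap
\[
f_k(x)=\phi_{x_0b}(xk^{-1}a'^{-1}).
\]
This is the density of the image of $\phi(h)\rd h$ under $h\mapsto x_0bha'k$. Apply Lemma
\ref{lem:wave}(1) at $x_0b$ and conjugate by $a'$. This gives
\begin{equation}\label{eq:cap}
x_0bha'=z\,p(h),\qquad p(h)\in\cO_{K\theta},
\end{equation}
with $p(h)$ measurable in $h$ and independent of $k$.

Call $k\in\Omega$ \emph{regular} if $\Gamma yk^{-1}a'^{-1}$ contains an element of norm at most
$\theta^{-1}$, and $|c_i(zk)|\geq\theta^{1/2}\chi_i(a)$ for all $i$. By Lemmas \ref{lem:nondiv} and
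\ref{lem:wave}(2), the other $k$ form a set of measure $O(\theta^\delta)$.

Let $k$ be regular. By \eqref{eq:cap} and the Lipschitz bound in Lemma \ref{lem:wave}(2), the cap
$f_k$ is supported in $X^\circ(\bR)$. Since $X(\bZ)$ is $\Gamma$-invariant, Proposition \ref{prop:mix}
gives
\begin{equation}\label{eq:capcount}
\sum_{x\in X^\circ(\bZ)}f_k(xy)=\sum_{x\in X(\bZ)}\phi_{x_0b}(xyk^{-1}a'^{-1})
=\kappa(z)+O(\theta^{-K}\Delta^{-\delta}).
\end{equation}

Put $\beta^-=\max(\beta-K'\theta,0)$, with $K'$ so large that $\beta^-(p^{-1}k)\le\beta(k)$ for all
$k$ and all $p\in\cO_{K\theta}$. By \eqref{eq:cap},
\[
\int\beta^-(k)f_k\rd k=\int\phi(h)\,\bigl(\beta^-(p(h)^{-1}\,\cdot\,)\bigr)_z\rd h\le\beta_z .
\]
This holds first as a relation between measures, and then pointwise because the densities are
continuous. Evaluate at $xy$, sum over $x\in X^\circ(\bZ)$, and keep only the regular $k$. By
\eqref{eq:capcount},
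\[
\Sigma_z(\beta)\geq\kappa(z)\int\beta-O(\theta^\delta+\theta^{-K}\Delta^{-\delta}).
\]
It remains to take $\delta_0$ small.
\end{proof}

\section{Step four: the upper bound}\label{sec:four}

\begin{prop}\label{prop:local}
Let $\beta\geq0$ be smooth and supported in $\Omega$. We always have
$\Sigma_z(\beta)\ll\|\beta\|_0\|z\|^\epsilon$. Under \eqref{eq:hyp},
\[
\Sigma_z(\beta)=\kappa(z)\int\beta+O(\|\beta\|_\ell\|z\|^\epsilon\Delta^{-\delta}).
\]
\end{prop}

\begin{proof}
Fix a smooth compactly supported $\beta_0\geq0$ such that $\beta_0^u=1$ on $\Omega$ for all
$u\in\mathcal F$ and all $y\in A^+$. Then $\Sigma_z(\beta)\le\|\beta\|_0\bar\Sigma_z(\beta_0)$, and the
first assertion follows from Proposition \ref{prop:const}.

Now assume \eqref{eq:hyp} and $\|\beta\|_\ell=1$. Only the upper bound remains to be proved. Put
$\beta^+=\beta+K\theta\beta_0$, with $K$ so large that $(\beta^+)^u\geq\beta$ for all
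$u\in\mathcal F\cap\cO_\theta$. Put
\[
F(u)=\Sigma_z((\beta^+)^u)-\kappa(z)\int\beta^+,\qquad\mathcal E=\|z\|^\epsilon\Delta^{-\delta}.
\]
Proposition \ref{prop:lower} gives $F\geq-O(\mathcal E)$ on all of $\mathcal F$, and Proposition
\ref{prop:const} gives $\int_{\mathcal F}F\ll\mathcal E$. So $\int_{\mathcal F}|F|\ll\mathcal E$, and
some $u\in\mathcal F\cap\cO_\theta$ has $F(u)\ll\theta^{-\dim U}\mathcal E$. For this $u$,
\[
\Sigma_z(\beta)\le\Sigma_z((\beta^+)^u)\le\kappa(z)\int\beta+O(\theta+\theta^{-\dim U}\mathcal E).
\]
Take $\theta$ to be a small negative power of $\Delta$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
Let $\phi$ be a smooth probability density supported in $\cO_\theta$, with
$\|\phi\|_\ell\ll\theta^{-K}$. For every Borel set $\mathcal S$ we have
$\int_{\mathcal S}\phi_z(x)\rd z=\int\mathbf 1_{\mathcal S}(xk^{-1})\phi(k)\rd k$. Therefore
\[
\int_{\cB^-}\Sigma_z(\phi)\rd z\le\#\{x\in X^\circ(\bZ):xy\in\cB\}\le\int_{\cB^+}\Sigma_z(\phi)\rd z .
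\]
If $z=x_0ak\in\cB^+\cap X(y,\Delta)$, then $\Sigma_z(\phi)=\Sigma_{x_0a}(\phi(k^{-1}\,\cdot\,))$. By
Proposition \ref{prop:local} this is $\kappa(z)+O(\theta^{-K}T^\epsilon\Delta^{-\delta})$. For the other
$z\in\cB^+$, the same proposition gives $\Sigma_z(\phi)\ll\theta^{-K}T^\epsilon$. Integrating over $z$
completes the proof. \qed

\section{Matrices of fixed determinant}\label{sec:mat}

\subsection{Nonvanishing minors}\label{sub:generic}
Let $X=\{\det x=d\}$. For symmetric matrices $G=\SL_n$ acts by $x\mapsto g^txg$, and we put $R_i=S_i$.
For general matrices $G=\SL_n\times\SL_n$ acts by $x\mapsto g_1^txg_2$, and we rescale the weights so
that $R_1=S_1$. In both cases the $c_i$ are the leading principal minors of orders $1,\dots,n-1$.

Let $T_1,T_2$ be the geometric means of the $R_i$ and of the $S_i$, and put $T=T_1T_2\geq S_1^2$. Let
\[
y=\diag(T_2/S_i),\qquad\text{respectively}\qquad y=(\diag(T_1/R_i),\diag(T_2/S_i)).
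\]
Then $x$ lies in the box exactly when $xy\in\cB_T=\{z\in X(\bR):\max|z_{ij}|\le T\}$.

Let $|\lambda_1|\geq\dots\geq|\lambda_n|$ be the eigenvalues, respectively the singular values, of $z$,
and put $e=1$, respectively $e=2$. In polar coordinates the invariant measure is a constant times
\[
\frac{\prod_{i<j}|\lambda_i^e-\lambda_j^e|}{|\lambda_1\cdots\lambda_{n-1}|}
\rd\lambda_1\cdots\mathrm d\lambda_{n-1}\rd k ,
\]
where $k$ lies in a maximal compact subgroup. The density is
$O(\prod_{i<n}|\lambda_i|^{e(n-i)-1})$. Put $\mu=en(n-1)/2$ and let $T'\asymp T$. Then the part of
$\cB_{T'}$ where $|\lambda_{n-1}|<TS_1^{-1/2}$ has volume $O(T^\mu S_1^{-1/2})$.

Suppose that $S_1$ is large. On the remaining part of $\cB_{T'}$, replacing $\lambda_n$ by $0$ changes
the density and the norm by a factor $1+O(S_1^{-1/2})$, and makes them homogeneous. Hence
\[
\int_{\cB_{T'}}\kappa=CT'^\mu\bigl(1+O(S_1^{-1/2})\bigr),
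\]
and similarly for the volume. We have $C>0$ because $X(\bZ)$ is not empty. In particular
$\vol(\cB_T^+\setminus\cB_T^-)\ll(\theta+S_1^{-1/2})T^\mu$.

Now let $z$ have $|\lambda_{n-1}|\geq TS_1^{-1/2}$, and put $s=|d|^{-1/n}\diag(|\lambda_i|)$. Then
$z=x_0ak$, where $x_0=|d|^{1/n}\diag(\pm1)$, the element $k$ is orthogonal, and
\[
a=s^{1/2},\qquad\text{respectively}\qquad a=(s^t,s^{1-t})\ \text{ with }\ T^t=T_1 .
\]
In each factor, the first $n-1$ diagonal entries of $a/y$ are $\gg S_1^{1/2}$. So $z\in X(y,\Delta)$
with $\Delta\asymp S_1^{1/2}$. Apply Theorem \ref{thm:main} with $\theta$ a small negative power of
$S_1$. It shows that the number of matrices in the box with nonzero leading minors is
\begin{equation}\label{eq:generic}
CT^\mu\bigl(1+O(T^\epsilon S_1^{-\delta})\bigr).
\end{equation}
For bounded $S_1$ the same follows on taking $\Delta=\theta=1$. This proves \eqref{eq:gen}.

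\subsection{The proof of Theorem \ref{thm:mat}}
Let $R_i>0$ and $0<S_1\le\dots\le S_n$ be arbitrary, and put $\Pi=\prod R_iS_i$ and
$\cL=\log(2+\Pi)$. For a matrix $x$, let $v_j=(x_{ij}/R_i)_i$ be its rescaled columns. Let $\rho_j$ be
the distance from $v_j$ to the span of $v_1,\dots,v_{j-1}$.

\begin{lemm}\label{lem:box}
Consider the integer matrices of a fixed nonzero determinant with $|x_{ij}|\le R_iS_j$.
\begin{enumerate}
\item Their number is $O(\cL^{n-1}\Pi^{-1}\prod_{i,j}(1+R_iS_j))$.
\end{enumerate}
Suppose moreover that all $R_iS_j\geq\Delta\geq1$.
\begin{enumerate}\setcounter{enumi}{1}
\item The number with $\rho_j\le\theta S_j$ for some $j<n$ is
$O(\cL^{n-1}(\theta+\Delta^{-1})\Pi^{n-1})$.
\item The number at which a given nonzero polynomial of bounded degree in the first $n-1$ columns
vanishes is $O(\cL^{n-1}\Delta^{-1/n}\Pi^{n-1})$.
\end{enumerate}
\end{lemm}

\begin{proof}
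We have $\rho_j\ll S_j$ and $\prod(\rho_j/S_j)\asymp\Pi^{-1}$. So the tuple $(\rho_j)$ lies in one of
$O(\cL^{n-1})$ dyadic ranges. A ball of radius $O(S_j)$ contains $O(N_j)$ points of the lattice
$\bigoplus R_i^{-1}\bZ$, where $N_j=\prod_i(1+R_iS_j)$.

Fix $v_1,\dots,v_{j-1}$, with span $E$. Let $\mathcal V$ be the set of admissible $v_j$ with
$\rho/2<\rho_j\le\rho$, and pick $v\in\mathcal V$. For $0\le l\le S_j/\rho$, reduce $5lv$ modulo
$\sum_{i<j}\bZ v_i$ to a vector of length $O(S_j)$. The translates of $\mathcal V$ by these vectors are
disjoint, even modulo $E$. Hence
\begin{equation}\label{eq:column}
\#\mathcal V\ll N_j\,\rho/S_j .
\end{equation}
Multiplying over $j$ gives (1).

If $j<n$, some basis vector $v'$ of the lattice has distance at least $|v'|/\sqrt n$ from $E+\bR v$,
and $|v'|\le S_j/\Delta$. Let $v''$ be its least positive multiple of length at least $3\sqrt n\rho$.
Translating in addition by $l'v''$, for $0\le l'\le S_j/|v''|$, still gives disjoint sets. This improves
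\eqref{eq:column} by a factor $O(\rho/S_j+\Delta^{-1})$, and (2) follows.

For (3), the polynomial vanishes for $O(\Delta^{-1}\prod_{j<n}N_j)$ choices of the first $n-1$ columns.
If $\rho_j>\theta S_j$ for all $j<n$, then by \eqref{eq:column} there are $O(N_n\theta^{1-n}\Pi^{-1})$
choices of the last column. Combine this with (2) for $\theta=\Delta^{-1/n}$.
\end{proof}

Theorem \ref{thm:mat} follows from \eqref{eq:generic} and part (3), applied to the polynomial
$c_1\cdots c_{n-1}$. \qed

\subsection{Symmetric matrices with a vanishing minor}
We return to the notation of Theorem \ref{thm:sym}, and put $\cL=\log(2+S_n)$. Formula \eqref{eq:all}
follows from \eqref{eq:gen} and the next bound.

\begin{prop}
We have $\sN(S)-\sN^\circ(S)\ll V\cL^{2n}\bigl(S_1^{-1/(2n)}+\max_mE_m\bigr)$.
\end{prop}

\begin{proof}
It suffices to treat one class $x=\gamma^tx_1\gamma$, with $\gamma\in\mathrm{GL}_n(\bZ)$. Let $H$ now be
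the orthogonal group of $x_1$, let $w\le n/2$ be its Witt index over $\bQ$, and let
$\mathsf S=\diag(S_j)$. Write $x_1=g_1^tJg_1$ with $g_1$ real and $J=\diag(\pm1)$.

If $x$ lies in the box, then $\mathsf S^{-1}x\mathsf S^{-1}=g_2^tJg_2$ with $g_2$ bounded. The element
$h=g_1^{-1}g_2\mathsf S\gamma^{-1}$ lies in $H(\bR)$, and $h\gamma\mathsf S^{-1}$ is bounded. It stays
bounded when $h$ is multiplied on the left by a bounded element. So the number to be estimated is
\[
\ll\int_{H(\bR)/H(\bZ)}\#\{\gamma:\|h\gamma\mathsf S^{-1}\|\le K,\
(c_1\cdots c_{n-1})(\gamma^tx_1\gamma)=0\}\rd h .
\]
By reduction theory \cite{Bor}, we may take $h$ to be a bounded matrix with bounded inverse times
$\diag(u_i)g$. Here $g$ lies in a finite set of nonsingular integer matrices,
$u_1\geq\dots\geq u_w\geq1$, $u_{n+1-i}=u_i^{-1}$, and the remaining $u_i$ equal $1$. The measure is
$\ll\prod_{i\le w}u_i^{2i-n}\,\mathrm du_i/u_i$.

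The entries of $g\gamma$ are $O(S_j/u_i)$. Its upper left $i\times(n+1-i)$ block cannot vanish, so
$u_i\ll S_{n+1-i}$. The logarithmic volume of this range is $O(\cL^w)$. Where $u_1\le S_1^{1/2}$, Lemma
\ref{lem:box}(3) bounds the integrand by $O(V\cL^{n-1}S_1^{-1/(2n)})$. Elsewhere, Lemma
\ref{lem:box}(1) bounds the integrand, including the density of the measure, by
\[
O\Bigl(V\cL^{n-1}\prod_{i\le w}f_i(u_i)\Bigr),\qquad f_i(u)=u^{2i-n}\prod_j\max(1,u/S_j).
\]
At the cost of a constant, we may replace $u_i$ by $\min(u_i,S_{n+1-i})$. It is then enough to show that
\[
\prod_{i\le w}f_i(u_i)\le S_1^{-1/2}+\max_{m\le w}E_m\qquad\text{whenever }u_1\geq S_1^{1/2}.
\]

The factors with $u_i\le S_1^{1/2}$ are at most $1$. Let $l\geq1$ be the number of $i\le w$ with
$u_i\geq S_1^{1/2}$. In logarithmic coordinates, $\sum_{i\le l}\log f_i$ is a convex function on the
polytope
\[
u_1\geq\dots\geq u_l\geq S_1^{1/2},\qquad u_i\le S_{n+1-i}.
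\]
So it is enough to look at a vertex. Let $m$ be the number of coordinates of the vertex that exceed
$S_1^{1/2}$. If $m=0$, the product is at most $f_1(S_1^{1/2})\le S_1^{-1/2}$.

If $m\geq1$, one of the coordinates equal to $u_m$ attains its upper bound, and this forces
$u_m=S_{n+1-m}$. Thus $u_i\geq S_j$ for $i\le m$ and $j\le n-m$. For $i,i'\le m$, the quantity
$\max(1,u_i/S_{n+1-i'})$ is $1$ if $i'\le i$, and is at most $u_i/u_{i'}$ if $i'>i$. Therefore
\[
\prod_{i\le m}f_i(u_i)\le\prod_{i\le m}\frac{u_i^{2i-m}}{S_1\cdots S_{n-m}}
\prod_{i<i'\le m}\frac{u_i}{u_{i'}}
=\frac{u_1\cdots u_m}{(S_1\cdots S_{n-m})^m}\le E_m .\qedhere
\]
\end{proof}

Only indices $m\le w$ occur in this proof, and $w=n/2$ requires $(-1)^{n/2}d$ to be a square.

\subsection{Sharpness}
We prove the last assertion of Theorem \ref{thm:sym}. Put $j=n-m\geq2$ and $e=n-2m$. If $e>0$, let
$d'=1$, and let $Q$ be the $e\times e$ matrix $\diag((-1)^md,1,\dots,1)$. If $e=0$, let
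$d'=\sqrt{|d|}$.

Consider the $j\times j$ integer matrices $(g'\mid g'')$ of determinant $d'$, where $g'$ has $e$ columns,
in the box with row weights $S_1,\dots,S_j$ and column weights $\eta,\dots,\eta,S_{j+1},\dots,S_n$. Here
$\eta>0$ is a small constant. By Theorem \ref{thm:mat} there are $\gg(S_1\cdots S_n)^{j-1}$ of them. By
Lemma \ref{lem:box}(2) with $\theta=\cL^{-n}$, for at least half of them every singular value of
$\diag(S_1,\dots,S_j)^{-1}g'$ is $\gg\cL^{-ne}$. For these, form
\[
x=\begin{pmatrix}g'Qg'^t&g''\\ g''^t&D\end{pmatrix},
\]
where $D$ is any of the $\gg(S_{j+1}\cdots S_n)^{m+1}$ symmetric blocks allowed by the box.

Changing the first $j$ coordinates by $(g'\mid g'')^{-1}$ shows that $\det x=(-1)^md'^2\det Q=d$. The
matrix $x$ lies in the box if $\eta$ is small, and its $j$-th leading minor vanishes. It determines $g''$
and $D$. Since $g'$ is primitive, $x$ also determines $g'$ up to right multiplication by an integer matrix
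of norm $O(\cL^{ne})$. Hence
\[
\sN(S)-\sN^\circ(S)\gg\cL^{-ne^3}(S_1\cdots S_n)^{j-1}(S_{j+1}\cdots S_n)^{m+1}=\cL^{-ne^3}VE_m .
\]
This completes the proof of Theorem \ref{thm:sym}. \qed

\section{Appendix: Quadratic $L$-functions}

Here $\psi$ runs over the nontrivial primitive real characters of conductor at most $Q$.

\begin{theo}[{\cite[Theorem 2]{HB}}]
We have $\sum_\psi|L(\frac12+it,\psi)|^4\ll(Q(1+|t|))^{1+\epsilon}$.
\end{theo}

\begin{lemm}\label{lem:moment}
Let $h\geq4$. For $1-2/h\le\Re s\le2$ we have $\sum_\psi|L(s,\psi)|^h\ll Q^{1+\epsilon}|s|^h$.
\end{lemm}

\begin{proof}
Consider the vector $F(s)=(L(s,\psi)/s)_\psi$, which has $O(Q)$ coordinates. Its $\ell^\infty$-norm is
$O(Q^\epsilon)$ for $\Re s\geq1$, and this settles that range. Its $\ell^4$-norm is
$O(Q^{1/4+\epsilon})$ on $\Re s=1/2$. By the three lines theorem, in the form used for Riesz--Thorin
interpolation, its $\ell^p$-norm is $O(Q^{1/p+\epsilon})$ on $\Re s=1-2/p$, for $4\le p<\infty$. For
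$p\geq h$ the lemma follows by H\"older's inequality.
\end{proof}

\end{document}
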